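# Local-to-global rigidity of coarsely planar graphs and of graphs of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos proved that a one-ended, vertex-transitive, planar graph covers every graph with the same balls of a sufficiently large radius. We prove this for every quasi-transitive graph that is quasi-isometric to a planar graph, with any number of ends. We also prove it for every quasi-transitive graph of polynomial growth, which settles a conjecture of Benjamini–Ellis and de la Salle–Tessera. The main tool is a local-to-global theorem for systems of coset constraints, whose hypothesis is coherence of certain groups and rings. Coherence of the group algebras over finite prime fields is shown to be necessary.

## 1. Introduction

The graphs $X,Y$ below are connected, simple and locally finite. A graph is *quasi-transitive* if its automorphism group has finitely many orbits of vertices. We give $\operatorname{Aut}(X)$ the topology of pointwise convergence, in which vertex stabilisers are compact and open. Balls $B(x,R)$ are induced subgraphs.

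A graph $Y$ is *$R$-locally $X$* if for each $y\in Y$ there are $x\in X$ and an isomorphism $B_X(x,R)\to B_Y(y,R)$ sending $x$ to $y$. The graph $X$ is *LG-rigid* (local-to-global rigid) if, for some $R$, it covers every graph that is $R$-locally $X$. A covering $f:X\to Y$ is *normal* if its deck transformations act transitively on each fibre.

We call $X$ **rigid** if for every $r$ there is an $R$ such that every $Y$ that is $R$-locally $X$ admits a normal covering $f:X\to Y$ mapping each $B(x,r)$ isomorphically onto $B(f(x),r)$. Rigid graphs are in particular LG-rigid.

### Previous results

Georgakopoulos [Geo] proved that one-ended, vertex-transitive, planar graphs are LG-rigid, with normal coverings. Benjamini and Ellis [BE1] proved this for the standard lattices $\mathbb Z^d$. The best general results are due to de la Salle and Tessera [ST1]. They show that a quasi-transitive graph $X$ is LG-rigid in each of the following cases:

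1. $X$ is large-scale simply connected and $\operatorname{Aut}(X)$ is discrete;
2. $X$ is quasi-isometric to a tree.

The first case contains Georgakopoulos's theorem. Together, the two cases cover all Cayley graphs of *torsion-free* groups of polynomial growth, and of *torsion-free* irreducible lattices in semisimple Lie groups. Further positive results concern Bruhat–Tits buildings and their lattices [ST2, Esc].

Torsion is a real obstacle. By [ST1], the groups $F_2\times F_2\times\mathbb Z/2$ and $\mathrm{SL}_4(\mathbb Z)$ have Cayley graphs that are not LG-rigid, and LG-rigidity is not a quasi-isometry invariant. That paper leaves open whether torsion can be allowed in groups of polynomial growth. Benjamini and Ellis [BE2, after Theorem 5] conjecture that it can, and record that de la Salle and Tessera made the same conjecture.

### New results

**Theorem A.** *Every quasi-transitive graph that is quasi-isometric to a planar graph is rigid.*

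This weakens all three hypotheses of Georgakopoulos's theorem and keeps its conclusion. It applies to:

- all quasi-transitive planar graphs;
- all quasi-transitive graphs quasi-isometric to the Euclidean or hyperbolic plane;
- all quasi-transitive graphs with no infinite clique minor, since these are quasi-isometric to planar graphs [EG, Theorem 1.3].

Many such graphs satisfy neither (1) nor (2). Simple examples are the standard Cayley graph of $\mathbb Z^2*\mathbb Z^2$, and the lexicographic product of a regular tessellation with an edge.

**Theorem B.** *Every quasi-transitive graph of polynomial growth is rigid.*

For Cayley graphs, this is the conjecture above. We also prove that every Cayley graph of a non-uniform lattice in $\mathrm{PSL}_2(\mathbb C)$ is rigid, with torsion allowed (Corollary 6.1).

These results follow from one criterion. A ring is *right coherent* if its finitely generated right ideals are finitely presented. Equivalently, every homomorphism between finitely generated free right modules has finitely generated kernel. A *crossed product* $k*\Lambda$ is a $\Lambda$-graded ring with identity component $k$ and a unit in every component.

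**Definition.** A finitely generated group $\Gamma$ is *fully coherent* if

- every finitely generated subgroup of $\Gamma$ is finitely presented, and
- every crossed product $k*\Lambda$, with $k$ a finite field and $\Lambda\le\Gamma$, is right coherent.

A subgroup $H\le\operatorname{Aut}(X)$ is *tame* if it has a normal subgroup $K$, compact and open in $\operatorname{Aut}(X)$, such that $H/K$ is fully coherent.

**Theorem C.** *Let $G\le\operatorname{Aut}(X)$ be an open subgroup with finitely many orbits of vertices. Suppose that $G$ acts on a tree $T$ with finitely many orbits of edges, compact edge stabilisers and tame vertex stabilisers. Then $X$ is rigid.*

The tree may be a single vertex and need not be locally finite. There is a partial converse.

**Theorem D.** *Let $\Gamma$ be a finitely generated group such that $\mathbb F_p\Gamma$ is not coherent for some prime $p$. Then there is a quasi-transitive graph $X$ that is not LG-rigid, although $\operatorname{Aut}(X)$ has a compact open normal subgroup with quotient $\Gamma$.*

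### Method

When $\operatorname{Aut}(X)$ is discrete, a local isomorphism continues uniquely along paths, and the argument of [ST1] rests on this. For a tame group, continuation is unique only modulo $K$. Removing this ambiguity amounts to solving an infinite system of coset constraints in finite groups, indexed by $H/K$. Section 3 shows that such a system is solvable if it is solvable on all balls of a certain radius. Its homogeneous solutions are twisted versions of the group shifts of Kitchens and Schmidt [KS]. Our proofs give no explicit bound on $R$.

## 2. Preliminaries

We use the following standard fact twice.

**Lemma 2.1.** *Let $\mathcal G$ be a Cayley graph of a finitely presented group with respect to a finite generating set. There is $q\ge2$ with the following property. Suppose we are given a set $\Omega_v$ for each vertex, and a map $\theta_{wv}:\Omega_v\to\Omega_w$ for each ordered pair of adjacent vertices. Suppose that these maps compose to the identity along every closed walk of length at most $q$. Then each element of any $\Omega_{v_0}$ extends to a family $(\omega_v)$ with $\theta_{wv}(\omega_v)=\omega_w$ for all adjacent $v,w$.*

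*Proof.* Let $q\geq 2$ bound the lengths of the relators in a finite presentation on the given generators. Walks of length 2 give $\theta_{vw}=\theta_{wv}^{-1}$. Up to backtracking, every closed walk is a product of conjugates of relator loops. So the composition along a walk depends only on its endpoints. ∎

Below, *free-by-cyclic* means free or of the form $\Phi\rtimes\mathbb Z$, with $\Phi$ free of any rank. This includes the fundamental groups of closed orientable surfaces.

**Lemma 2.2.** *A finitely generated group that is virtually polycyclic or virtually free-by-cyclic is fully coherent.*

This is essentially known. The ring argument below follows the method of Jaikin-Zapirain and Linton [JL].

*Proof.* Subgroups of virtually polycyclic groups are virtually polycyclic. They are finitely presented, and their crossed products over fields are Noetherian [MR, 1.5.12].

Let $\Gamma$ be virtually free-by-cyclic. Finitely generated subgroups of free-by-cyclic groups are finitely presented [FH], and this property passes to overgroups of finite index.

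Consider a crossed product $E=k*\Lambda$ with $\Lambda\le\Gamma$. If $\Lambda_0\le\Lambda$ has finite index, then $E$ is a finitely generated free right $k*\Lambda_0$-module. So coherence of $k*\Lambda_0$ implies coherence of $E$. As $\operatorname{Aut}(k)$ is finite, we may therefore assume that $k$ is central and that $\Lambda$ is $\Phi$ or $\Phi\rtimes\mathbb Z$, with $\Phi$ free.

Lifting a basis of $\Phi$ to homogeneous units identifies $S=k*\Phi$ with the group algebra $k\Phi$. This is a free ideal ring. Hence it is coherent, has global dimension at most 1, and embeds in a universal division ring of fractions $\mathcal D$ to which all its automorphisms extend [Coh, Chapter 7]. This settles the case $\Lambda=\Phi$.

In the other case $E=S[t^{\pm1};\sigma]$, which has global dimension at most 2 [MR, 7.5.3]. It is a subring of the Noetherian ring $Q=\mathcal D[t^{\pm1};\sigma]$. As a left $E$-module, $Q\cong E\otimes_S\mathcal D$ has projective dimension at most 1.

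Let $I$ be a finitely generated right ideal of $E$, and take an exact sequence $0\to P\to E^m\to I\to0$. Then $P$ is projective, and
$$\operatorname{Tor}^E_1(I,Q)=\operatorname{Tor}^E_2(E/I,Q)=0.$$
So $P\otimes_EQ$ embeds in $Q^m$ and is finitely generated over $Q$.

Write $P$ as a direct summand of a free module $E^{(J)}$. The finitely generated submodule $P\otimes_EQ$ of $Q^{(J)}$ lies in $Q^{J_0}$ for some finite $J_0\subseteq J$. Since $E\subseteq Q$, we get $P\subseteq E^{J_0}$. The retraction onto $P$ therefore maps $E^{J_0}$ onto $P$, so $P$ is finitely generated. ∎

## 3. Coset systems

In this section $H$ is an abstract group, $K$ is a normal subgroup, and $\Gamma=H/K$ is fully coherent. Balls refer to a left-invariant word metric on $\Gamma$, and $H$ acts on $\Gamma$ by left translation.

A *bundle* $A$ is a family of finite groups $(A_\gamma)_{\gamma\in\Gamma}$, with an action of $H$ on their disjoint union in which each $h$ maps $A_\gamma$ isomorphically onto $A_{h\gamma}$. In particular $K$ acts on each $A_\gamma$. Subbundles correspond to $K$-invariant subgroups of $A_1$. For $\Delta\subseteq\Gamma$, put $A_\Delta=\prod_{\delta\in\Delta}A_\delta$.

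A *template* $(A,F,L)$ consists of a bundle $A$, a finite nonempty set $F\subseteq\Gamma$, and a $K$-invariant subgroup $L\le A_F$. For $\gamma=hK$, put $L_\gamma=hL\le A_{\gamma F}$.

A *system* for this template is a family $C=(C_\gamma)_{\gamma\in\Gamma}$ in which $C_\gamma$ is a left coset of $L_\gamma$ in $A_{\gamma F}$. No invariance is required of $C$. An element $x\in A_\Gamma$ *solves $C$ on $\Delta$* if $x|_{\gamma F}\in C_\gamma$ for all $\gamma\in\Delta$. The system is *$n$-solvable* if it has a solution on every ball of radius $n$, and *solvable* if it has a solution on $\Gamma$.

**Theorem 3.1.** *For every template there is an $n$ such that every $n$-solvable system is solvable.*

Call such an $n$ a *radius* for the template. We prove the theorem by induction on $|A_1|$, simultaneously for all templates. The case $|A_1|=1$ is trivial. Fix a template with $|A_1|>1$, and choose $\ell$ with $F\subseteq B(1,\ell)$.

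### Two reductions

Let $\Sigma(\Delta)\le A_\Gamma$ be the group of solutions on $\Delta$ of the homogeneous system $(L_\gamma)$, and put $\Sigma=\Sigma(\Gamma)$. We have $h\Sigma(\Delta)=\Sigma(h\Delta)$. If $x,y$ both solve $C$ on $\Delta$, then $x^{-1}y\in\Sigma(\Delta)$.

An *$s$-family* for $C$ is a family $(x^\gamma)_{\gamma\in\Gamma}$ in $A_\Gamma$ such that $x^\gamma$ solves $C$ on $B(\gamma,s)$, and
$$d(\beta,\gamma)\le s\ \Longrightarrow\ x^\beta=x^\gamma\sigma\text{ on }B(\gamma,s)\text{ for some }\sigma\in\Sigma. \tag{3.1}$$

**Claim 1.** *It suffices to find $s$ such that every system with an $s$-family is solvable.*

*Proof.* The compact groups $\Sigma(B(1,\rho))$ decrease to $\Sigma$ as $\rho\to\infty$. So for some $\rho$, the groups $\Sigma(B(1,\rho))$ and $\Sigma$ have the same image in the finite group $A_{B(1,s)}$. By translation, the same holds around every $\gamma$.

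If $C$ is $(s+\rho)$-solvable, choose a solution $x^\gamma$ on each $B(\gamma,s+\rho)$. When $d(\beta,\gamma)\le s$, we have $(x^\gamma)^{-1}x^\beta\in\Sigma(B(\gamma,\rho))$. This gives (3.1). ∎

**Claim 2.** *Let $A'$ be a proper subbundle. There is $s_0$ with the following property. Let $C$ be a system and $a\in A_\Gamma$. Suppose that for each $\gamma$ there is a solution $y^\gamma$ of $C$ on $B(\gamma,s_0)$ with $y^\gamma_\delta\in a_\delta A'_\delta$ for all $\delta\in B(\gamma,s_0+\ell)$. Then $C$ is solvable.*

*Proof.* By induction, $(A',F,L\cap A'_F)$ has a radius $s_0$. Put
$$C'_\gamma=A'_{\gamma F}\cap(a|_{\gamma F})^{-1}C_\gamma.$$
This set contains $(a^{-1}y^\gamma)|_{\gamma F}$, so it is a left coset of $L_\gamma\cap A'_{\gamma F}$. The element equal to $a^{-1}y^\gamma$ on $B(\gamma,s_0+\ell)$ and to $1$ elsewhere solves $C'$ on $B(\gamma,s_0)$. Thus $C'$ has a global solution $z$, and $az$ solves $C$. ∎

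### Case 1: the projection $\Sigma\to A_1$ is not onto

The images $A'_\gamma$ of $\Sigma$ in the groups $A_\gamma$ form a proper subbundle. Take $s_0$ from Claim 2 and put $s=s_0+\ell$. Given an $s$-family, set $a_\delta=x^\delta_\delta$. By (3.1), $x^\gamma_\delta\in a_\delta A'_\delta$ whenever $d(\gamma,\delta)\le s$. So Claim 2 applies with $y^\gamma=x^\gamma$.

### Case 2: $A_1$ has a proper nontrivial $K$-invariant normal subgroup

Let $A'$ be the corresponding subbundle, and let $\pi:A\to A/A'$ be the quotient map. Take $s_0$ from Claim 2, and put
$$\bar F=B(1,s_0+\ell),\qquad \bar L=\pi(\Sigma|_{\bar F}).$$
As $\Sigma$ is $H$-invariant, $(A/A',\bar F,\bar L)$ is a template and $\bar L_\gamma=\pi(\Sigma|_{\gamma\bar F})$. By induction it has a radius $s_1$. Put $s=\max(s_1,s_0+\ell)$.

Given an $s$-family for $C$, define $\bar C_\gamma=\pi(x^\gamma|_{\gamma\bar F})\bar L_\gamma$. By (3.1), $\pi(x^\beta)$ solves $\bar C$ on $B(\beta,s)$. Hence $\bar C$ has a global solution, which we write as $\pi(a)$ with $a\in A_\Gamma$.

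For each $\gamma$ there is then $\sigma^\gamma\in\Sigma$ such that $\pi(a)=\pi(x^\gamma\sigma^\gamma)$ on $B(\gamma,s_0+\ell)$. So Claim 2 applies with $y^\gamma=x^\gamma\sigma^\gamma$.

From now on assume that neither Case 1 nor Case 2 holds. Then $A_1$ is characteristically simple, so it is a direct power of a finite simple group.

### Case 3: $A_1$ is abelian

Here $A_1$ is an irreducible $\mathbb F_pK$-module for some prime $p$. Put
$$U_\gamma=\operatorname{Hom}(A_\gamma,\mathbb F_p),\qquad M=\bigoplus_\gamma U_\gamma,$$
so that $A_\Gamma=\operatorname{Hom}(M,\mathbb F_p)$. Each $U_\delta$ is an irreducible $K$-module, and the $H$-module $M$ is induced from any one of them. That is, every $K$-map from $U_\delta$ to an $H$-module extends uniquely to an $H$-map on $M$.

Let $N_\gamma\subseteq\bigoplus_{\delta\in\gamma F}U_\delta$ be the annihilator of $L_\gamma$. Let $N=\bigoplus_\gamma N_\gamma$ be the external direct sum. The inclusions define an $H$-map $\partial:N\to M$. Let $Z$ be its kernel.

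A coset $C_\gamma$ is specified by a linear functional on $N_\gamma$, so a system is specified by a linear functional $c$ on $N$. An element $x$ solves the system on $\Delta$ exactly when $x\circ\partial=c$ on $\bigoplus_{\gamma\in\Delta}N_\gamma$. In particular, the system is solvable if and only if $c(Z)=0$.

It suffices to show that $Z$ is a finitely generated $\mathbb F_pH$-module. Indeed, its generators are then supported in some ball $B(1,n)$, so $Z$ is spanned by elements supported in balls of radius $n$. If the system is $n$-solvable, $c$ vanishes on all these elements.

The $K$-module $N_1$ is a submodule of $\bigoplus_{\delta\in F}U_\delta$. It is therefore isomorphic to a finite direct sum of modules $U_\delta$. Since $N$ is induced from $N_1$, we have $N\cong M^m$ for some $m$.

Let $E=\operatorname{End}_H(M)$. Because $U_1$ is finite,
$$E=\bigoplus_\gamma E_\gamma,\qquad E_\gamma=\{e\in E:e(U_1)\subseteq U_{\gamma^{-1}}\}.$$
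By irreducibility, a nonzero $e\in E_\gamma$ maps each $U_\delta$ isomorphically onto $U_{\delta\gamma^{-1}}$, so it is invertible. Also $E_\gamma E_\delta\subseteq E_{\gamma\delta}$. The ring $E_1=\operatorname{End}_K(U_1)$ is a finite division ring, hence a field. Thus $E$ is a crossed product of a finite field with the subgroup $\{\gamma:E_\gamma\ne0\}$ of $\Gamma$. By hypothesis, $E$ is right coherent.

The right $E$-module $\operatorname{Hom}_H(M,Z)$ is the kernel of the map $E^m\cong\operatorname{Hom}_H(M,N)\to E$ induced by $\partial$. It therefore has finitely many generators $z_1,\dots,z_t$.

As a $K$-submodule of $M^m$, the module $Z$ is a sum of copies of the modules $U_\delta$. Each such copy lies in the image of an $H$-map $M\to Z$, and hence in $\sum_jz_j(M)$. Thus $Z=\sum_jz_j(M)$, which is generated by the finite set $\bigcup_jz_j(U_1)$.

### Case 4: $A_1$ is a power of a non-abelian simple group

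Let $(S_i)_{i\in I}$ be the simple direct factors of all the groups $A_\gamma$, and write $b(i)=\gamma$ when $S_i\le A_\gamma$. Then $A_\Gamma=\prod_{i\in I}S_i$. Since Case 2 fails, $K$ is transitive on the factors of $A_1$, so $H$ is transitive on $I$. Since Case 1 fails, $\Sigma$ maps onto every $A_\gamma$.

Write $i\sim j$ if the projections $\Sigma\to S_i$ and $\Sigma\to S_j$ have the same kernel. This is an $H$-invariant equivalence relation. The map $b$ is injective on each class, because $\Sigma\to A_\gamma$ is onto. For $i\sim j$ there is a unique isomorphism $\alpha_{ji}:S_i\to S_j$ with $\sigma_j=\alpha_{ji}(\sigma_i)$ for all $\sigma\in\Sigma$. These isomorphisms satisfy $\alpha_{kj}\alpha_{ji}=\alpha_{ki}$.

We use the following standard fact: given finitely many distinct normal subgroups of a group with non-abelian simple quotients, the group maps onto the product of these quotients. For finite $J\subseteq I$ it gives
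$$\Sigma|_J=\Big\{y\in\prod_{i\in J}S_i:\ y_j=\alpha_{ji}(y_i)\text{ whenever }i,j\in J\text{ and }i\sim j\Big\}. \tag{3.2}$$

Define a graph $\mathcal G$ on $I$ by joining distinct $i,j$ when $i\sim j$ and $b(i)^{-1}b(j)\in F^{-1}F$. The last condition says that $b(i)$ and $b(j)$ lie in a common translate $\gamma F$.

*The components of $\mathcal G$ are the equivalence classes.* Let $J$ be the component of $i$, and choose $\sigma\in\Sigma$ with $\sigma_i\ne1$. Let $\sigma'$ equal $\sigma$ on $J$ and $1$ elsewhere. By (3.2), $\sigma'|_{\gamma F}\in\Sigma|_{\gamma F}\subseteq L_\gamma$ for every $\gamma$. So $\sigma'\in\Sigma$. For each $j\sim i$ we get $\sigma'_j=\alpha_{ji}(\sigma_i)\ne1$, and therefore $j\in J$.

Fix a class $J$ containing an element $i$ with $b(i)=1$. The stabiliser of $J$ in $H$ is transitive on $J$. So $\Lambda=b(J)$ is the image of this stabiliser in $\Gamma$, and is a subgroup. The map $b$ identifies $\mathcal G[J]$ with the Cayley graph of $\Lambda$ for the finite set $(\Lambda\cap F^{-1}F)\setminus\{1\}$. This graph is connected, so $\Lambda$ is finitely generated, and hence finitely presented. All components of $\mathcal G$ are isomorphic, so a single constant $q$ works for all of them in Lemma 2.1. Put $s=2\ell q$.

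For $x\in A_\Gamma$ and $i\sim j$, define
$$\theta^x_{ji}:S_i\to S_j,\qquad u\mapsto x_j\,\alpha_{ji}(x_i^{-1}u).$$
Then $\theta^x_{kj}\theta^x_{ji}=\theta^x_{ki}$ and $\theta^x_{ii}=\mathrm{id}$. The map $\theta^x_{ji}$ depends only on $x_i$ and $x_j$. It is unchanged when $x$ is replaced by $x\sigma$ with $\sigma\in\Sigma$.

Given an $s$-family for $C$, put $\theta_{ji}=\theta_{ji}^{x^{b(i)}}$ for adjacent $i,j$. By (3.1), $\theta_{ji}=\theta^{x^\beta}_{ji}$ whenever $d(\beta,b(i))\le s$. Along a closed walk of length at most $q$ we can therefore use a single $x^\beta$, so the composition is the identity. Lemma 2.1, applied in each component, gives $x\in A_\Gamma$ with $x_j=\theta_{ji}(x_i)$ for all adjacent $i,j$.

Fix $\gamma$ and put $y=(x^\gamma)^{-1}x$. Distinct equivalent indices $i,j$ over $\gamma F$ are adjacent, so $x_j=\theta^{x^\gamma}_{ji}(x_i)$. This says that $y_j=\alpha_{ji}(y_i)$. By (3.2), $y|_{\gamma F}\in L_\gamma$. Hence
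$$x|_{\gamma F}\in(x^\gamma|_{\gamma F})L_\gamma=C_\gamma.$$
So $x$ solves $C$. This completes the proof of Theorem 3.1. ∎

## 4. Extending local isomorphisms

Let $X$ be quasi-transitive, and let $Y$ be $R$-locally $X$. A *chart centred at $x$* is an isomorphism $\varphi:B_X(x,R)\to B_Y(\varphi(x),R)$. If $d(x,u)+t\le R$, it restricts to an isomorphism $B(u,t)\to B(\varphi(u),t)$. If $g\in\operatorname{Aut}(X)$, then $\varphi g$ is a chart centred at $g^{-1}x$.

**Lemma 4.1.** *For every $s$ there is $s^+\ge s$ such that every centre-preserving isomorphism $B(x,s^+)\to B(x',s^+)$ between balls of $X$ agrees on $B(x,s)$ with an automorphism of $X$.*

*Proof.* By quasi-transitivity, it suffices to treat finitely many pairs $(x,x')$. Fix one. As $t$ grows, the restrictions to $B(x,s)$ of centre-preserving isomorphisms $B(x,t)\to B(x',t)$ form a decreasing sequence of finite sets. This sequence stabilises. By König's lemma, a map belonging to all these sets extends to an automorphism. ∎

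**Lemma 4.2.** *Let $B$ be a ball of radius $m$ in $X$, and suppose that $R\ge2m+(2m)^+$. Let $\varphi,\psi$ be charts centred at points of $B$.*

*(a) For every $u\in B$ there is a chart centred at $u$ that agrees with $\varphi$ on $B$.*

*(b) If $\varphi(B)\cap\psi(B)\neq\emptyset$, then $\psi=\varphi g$ on $B$ for some $g\in\operatorname{Aut}(X)$.*

*Proof.* Put $t=(2m)^+$.

(a) Choose a chart $\chi$ sending its centre $x'$ to $\varphi(u)$. The isomorphism $\chi^{-1}\varphi:B(u,t)\to B(x',t)$ agrees with an automorphism $g$ on $B(u,2m)\supseteq B$. Take $\chi g$.

(b) Suppose that $\varphi(u)=\psi(v)$ with $u,v\in B$. The isomorphism $\varphi^{-1}\psi:B(v,t)\to B(u,t)$ agrees with an automorphism on $B(v,2m)\supseteq B$. ∎

**Proposition 4.3.** *Let $H\le\operatorname{Aut}(X)$ be tame, let $W$ be a union of finitely many $H$-orbits of vertices, and let $D\ge0$. For all sufficiently large $R$, the following holds for every $Y$ that is $R$-locally $X$. Given a chart $\varphi$ centred at a point $o\in W$, there is a map $f:W\to Y$ such that*

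*(i) $f=\varphi$ on $W\cap B(o,D)$;*

*(ii) for each $w\in W$, the map $f$ agrees on $W\cap B(w,D)$ with a chart centred at $w$.*

*Proof.* Let $K$ be as in the definition of tameness, and put $\Gamma=H/K$. After translating by $H$, the point $o$ is one of finitely many orbit representatives of $W$. We may therefore fix $o$.

**Constants.** Choose a finite $K$-invariant set $P\subseteq V(X)$ that contains the $D$-balls around these representatives, and whose pointwise stabiliser in $\operatorname{Aut}(X)$ lies in $K$. This is possible because $K$ is open and has finite orbits. For $\gamma=hK$, put $P_\gamma=hP$. Each $P_\gamma$ is $K$-invariant, and its pointwise stabiliser lies in $K$.

The set $F=\{\gamma:P_\gamma\cap P\ne\emptyset\}$ contains $1$. It is finite, because the automorphisms $g$ with $gP\cap P\ne\emptyset$ form a compact set and $K$ is open. Choose $\ell$ with $F\subseteq B_\Gamma(1,\ell)$.

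Let $A_\gamma$ be the permutation group induced by $K$ on $P_\gamma$. Conjugation by $H$ makes $A$ a bundle. Let $L$ be the image of $K$ in $A_F$. Then $(A,F,L)$ is a template, and $L_\gamma$ is the image of $K$ in $A_{\gamma F}$.

Let $\rho$ be a radius for this template, given by Theorem 3.1. Let $q$ be the constant of Lemma 2.1 for $\Gamma$, and put $n=\max(q,\rho+\ell)$. Choose $m$ such that $P_\delta\subseteq B(o,m)$ for all $\delta\in B_\Gamma(1,n)$.

Choose lifts $h_\gamma\in H$ of the elements $\gamma\in\Gamma$, with $h_1=1$. Put $o_\gamma=h_\gamma o\in P_\gamma$ and $B_\gamma=B(o_\gamma,m)$. Then
$$P_\delta\subseteq B_\gamma\quad\text{whenever }d(\gamma,\delta)\le n.$$
None of these choices depends on $Y$. Let $R\ge2m+(2m)^+$.

**Step 1: charts that agree modulo $K$.** This step adapts the continuation argument of [ST1]. For a chart $\psi$ defined on $P_\gamma$, let
$$[\psi]_\gamma=\{\psi k|_{P_\gamma}:k\in K\}.$$
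If $\psi,\chi$ are centred in $B_\gamma$, then
$$[\psi]_\gamma=[\chi]_\gamma\ \Longrightarrow\ \chi=\psi k\text{ on }B_\gamma\text{ for some }k\in K. \tag{4.1}$$
Indeed, $\chi=\psi k_0$ on $P_\gamma$ for some $k_0\in K$. Lemma 4.2(b) gives an automorphism $g$ with $\chi=\psi g$ on $B_\gamma$. As $\psi$ is injective, $k_0^{-1}g$ fixes $P_\gamma$ pointwise. So $g\in K$.

Let $\Omega_\gamma$ be the set of classes $[\psi]_\gamma$ with $\psi$ centred at $o_\gamma$. For such $\psi$, and for $\delta$ adjacent to $\gamma$ in the Cayley graph, put
$$\theta_{\delta\gamma}[\psi]_\gamma=[\psi]_\delta.$$
This is well defined by (4.1), and it lies in $\Omega_\delta$ by Lemma 4.2(a).

The same formula holds when $\psi$ is centred at $o_\beta$ and $\gamma,\delta\in B_\Gamma(\beta,n)$. To see this, use Lemma 4.2(a) to recentre $\psi$ at $o_\gamma$ without changing it on $B_\beta\supseteq P_\gamma\cup P_\delta$. Consequently the maps $\theta$ compose to the identity along closed walks of length at most $q$.

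Lemma 2.1 now gives charts $\varphi_\gamma$ centred at $o_\gamma$, with $\varphi_1=\varphi$, such that $\theta_{\delta\gamma}[\varphi_\gamma]_\gamma=[\varphi_\delta]_\delta$ for adjacent $\gamma,\delta$. Following a geodesic from $\beta$ to $\gamma$ shows that $[\varphi_\beta]_\gamma=[\varphi_\gamma]_\gamma$ whenever $d(\beta,\gamma)\le n$. By (4.1),
$$d(\beta,\gamma)\le n\ \Longrightarrow\ \varphi_\beta=\varphi_\gamma k\text{ on }B_\gamma\text{ for some }k\in K. \tag{4.2}$$

**Step 2: removing the ambiguity.** For $d(\gamma,\delta)\le n$, let $x^\gamma_\delta\in A_\delta$ be the unique element with
$$\varphi_\gamma|_{P_\delta}=\varphi_\delta\circ x^\gamma_\delta.$$
For all other $\delta$, put $x^\gamma_\delta=1$. Define a system by $C_\gamma=(x^\gamma|_{\gamma F})L_\gamma$.

Suppose that $d(\beta,\gamma)\le\rho$, and take $k$ from (4.2). Every $\delta\in\gamma F$ is within distance $n$ of both $\beta$ and $\gamma$, and satisfies $x^\beta_\delta=x^\gamma_\delta\circ k|_{P_\delta}$. So $x^\beta$ solves $C$ on $B_\Gamma(\beta,\rho)$. By the choice of $\rho$, the system has a global solution $x$.

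For every $\gamma$ there is therefore $k_\gamma\in K$ such that
$$\varphi_\delta\circ x_\delta=\varphi_\gamma k_\gamma|_{P_\delta}\qquad\text{for all }\delta\in\gamma F. \tag{4.3}$$
Multiplying $x$ on the right by the image of $k_1^{-1}$, we may assume that $k_1=1$.

Put $f_\delta=\varphi_\delta\circ x_\delta:P_\delta\to Y$. If $P_\gamma$ meets $P_\delta$, then $\gamma,\delta\in\gamma F$. By (4.3), both $f_\gamma$ and $f_\delta$ are then restrictions of $\varphi_\gamma k_\gamma$. So the maps $f_\delta$ glue to a map $f$ on $\bigcup_\gamma P_\gamma\supseteq W$.

On $P$ we have $f=\varphi$, which gives (i). For $w\in W$, the ball $B(w,D)$ lies in some $P_\gamma$. There $f$ agrees with the chart $\varphi_\gamma k_\gamma$, whose centre lies in $P_\gamma\subseteq B_\gamma$. Recentring this chart at $w$ by Lemma 4.2(a) gives (ii). ∎

## 5. Proof of Theorem C

**Lemma 5.1.** *Let $G\le\operatorname{Aut}(X)$ be open, with finitely many orbits of vertices. Let $G$ act on a tree $T$ with finitely many orbits of edges, open vertex stabilisers $G_t$ and compact edge stabilisers. For each $r\ge1$ there are $D\ge r$ and nonempty sets $W_t\subseteq V(X)$, for $t\in V(T)$, such that*

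*(a) $gW_t=W_{gt}$ for $g\in G$, and $G_t$ has finitely many orbits on $W_t$;*

*(b) for each $x$, the set $T_x=\{t:x\in W_t\}$ spans a nonempty subtree;*

*(c) every $r$-ball of $X$ lies in some $W_t$;*

*(d) for adjacent $t,t'$, the set $W_t\cap W_{t'}$ is nonempty and has diameter at most $D$ in $X$.*

*Proof.* Let $V_0$ be a finite set containing the $r$-balls around representatives of the $G$-orbits on $X$. Let $T_0$ be a finite nonempty subtree containing an edge from each orbit of edges. Define $T_x$ to be the smallest subtree that contains $gT_0$ for every $g\in G$ with $x\in gV_0$. These elements $g$ form a nonempty compact set, and the groups $G_t$ are open. So $T_x$ is finite and nonempty. Also $T_{gx}=gT_x$.

Put $W_t=\{x:t\in T_x\}$. Then (b) and (c) hold, and the sets required to be nonempty are nonempty. The group $G$ has finitely many orbits on pairs $(x,t)$ with $t\in T_x$, which gives (a). In the same way, the stabiliser of an edge $tt'$ has finitely many orbits on $W_t\cap W_{t'}$. This stabiliser is compact, so the set is finite. As there are finitely many orbits of edges, (d) follows. ∎

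**Construction of the covering.** Fix $r\ge1$, and take $(W_t)$ and $D$ from Lemma 5.1. Choose $R\ge2+2^+$ so large that Proposition 4.3 applies to $(G_t,W_t,D)$ for every $t$. This is possible because $T$ has finitely many orbits of vertices.

Let $Y$ be $R$-locally $X$. Some chart exists. By Lemma 4.2(a) with $m=1$ and the connectedness of $X$, there is a chart centred at every vertex.

Root $T$ at a vertex $t_0$. We construct maps $f_t:W_t\to Y$ satisfying Proposition 4.3(ii), by induction on the distance from $t_0$. For $t_0$, apply the proposition to any chart centred in $W_{t_0}$.

Suppose that $f_t$ is defined and that $t'$ is a child of $t$. Choose $w\in W_t\cap W_{t'}$, and a chart $\varphi$ centred at $w$ that agrees with $f_t$ on $W_t\cap B(w,D)$. Apply the proposition to $W_{t'}$ and $\varphi$ to obtain $f_{t'}$. By (d), the maps $f_t$ and $f_{t'}$ agree on $W_t\cap W_{t'}$.

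By (b), the maps $f_t$ glue to a map $f:X\to Y$. By (c), $f$ agrees on each ball $B(x,r)$ with a chart centred at $x$. So $f$ maps $B(x,r)$ isomorphically onto $B(f(x),r)$. Since $Y$ is connected, $f$ is a covering.

**Normality.** For a graph $Y$, let $Y^{(k)}$ be the 2-complex obtained by attaching a disc along every cycle of length at most $k$. Following an argument of [ST1], we first show that $X^{(k)}$ is simply connected for some $k$.

Take $r=\max(1,0^+)$, let $R$ be as above, and put $k=2R+1$. Let $\tilde X$ be the 1-skeleton of the universal cover of $X^{(k)}$, with projection $\pi:\tilde X\to X$. The fundamental group of an $R$-ball is generated by conjugates of cycles of length at most $2R+1$, as a breadth-first spanning tree shows. So $\pi$ is an isomorphism on $R$-balls, and $\tilde X$ is $R$-locally $X$.

Let $f:X\to\tilde X$ be the covering just constructed. The covering $\pi f$ is an isomorphism on $r$-balls, so $x$ and $\pi f(x)$ lie in the same $\operatorname{Aut}(X)$-orbit by Lemma 4.1. For every $j$, it maps $B(x,j)$ onto $B(\pi f(x),j)$, and these balls have the same size. Thus $\pi f$ is injective. As $f$ is onto, $\pi$ is injective. Hence $X^{(k)}$ is simply connected.

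Now carry out the construction with any $r\ge k$. The resulting covering $f:X\to Y$ maps cycles of length at most $k$ to cycles, and every such cycle of $Y$ lifts to cycles of $X$. So $f$ extends to a covering $X^{(k)}\to Y^{(k)}$. This is a universal covering, and is therefore normal. Theorem C follows. ∎

## 6. Proofs of Theorems A and B

We use the following results.

- **(R1)** A compactly generated locally compact group of polynomial growth has a compact normal subgroup with Lie quotient [Los]. A finitely generated group of polynomial growth is virtually nilpotent [Gro].
- **(R2)** A compactly generated locally compact group quasi-isometric to $\mathbb H^2$ has a continuous, proper, cocompact isometric action on $\mathbb H^2$. See [Cor, §19.3]. This rests on work of Tukia, Gabai and Casson–Jungreis.
- **(R3)** A quasi-transitive graph quasi-isometric to a planar graph is *accessible*: any two of its ends can be separated by a bounded number of vertices [Mac1, Theorem A]. If it is one-ended, it is quasi-isometric to $\mathbb R^2$ or $\mathbb H^2$ ([Mac1, Theorem B] and [Mac2, §1]).
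- **(R4)** If a quasi-transitive graph is accessible, then its automorphism group acts on a tree with finitely many orbits of edges and compact open edge stabilisers, such that each vertex stabiliser is open, is compactly generated and has at most one end. See [KM] and [Möl, Theorem 4.27]. (Accessibility is a quasi-isometry invariant, so it passes to the rough Cayley graphs used there.)

Recall also that Hausdorff quotients of totally disconnected locally compact groups are totally disconnected, and that totally disconnected Lie groups are discrete.

**Proof of Theorem B.** Let $H\le\operatorname{Aut}(X)$ be any open subgroup that acts continuously, properly and cocompactly on some graph of polynomial growth. Then $H$ is compactly generated. It has polynomial growth, since the Haar measure of $\{h:d(o,ho)\le j\}$ is at most a constant times $|B(o,j)|$.

By (R1), $H$ has a compact normal subgroup $K$ with Lie quotient. This quotient is discrete, so $K$ is open. The quotient is finitely generated and has polynomial growth, so it is virtually nilpotent. By Lemma 2.2, $H$ is tame.

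If $X$ has polynomial growth, this applies to $H=\operatorname{Aut}(X)$. Now use Theorem C with $T$ a single vertex. ∎

**Proof of Theorem A.** Let $G=\operatorname{Aut}(X)$ act on the tree $T$ given by (R3) and (R4). By Theorem C, it suffices to show that every $G_t$ is tame.

Apply Lemma 5.1 with $r=1$. Let $X_t$ be the graph on $W_t$ in which distinct vertices are adjacent when their distance in $X$ is at most $D$.

Consider a path $x_0\dots x_j$ in $X$, with $j\ge2$, that meets $W_t$ exactly in its endpoints. Consecutive subtrees $T_{x_i}$ intersect, by Lemma 5.1(c). Those with $0<i<j$ avoid $t$, so they lie in one component of $T-t$. Let $t'$ be the neighbour of $t$ in this component. Both $T_{x_0}$ and $T_{x_j}$ contain $t$ and $t'$, so $d(x_0,x_j)\le D$.

Applying this to subpaths of geodesics shows that $X_t$ is connected and that
$$d_{X_t}\le d_X\le D\,d_{X_t}\quad\text{on }W_t.$$
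Hence $X_t$ embeds quasi-isometrically in a planar graph. It is then quasi-isometric to a subgraph of that planar graph, namely a union of geodesics joining the images of adjacent vertices.

The group $G_t$ acts continuously, properly and cocompactly on $X_t$. So $X_t$ is quasi-transitive, is quasi-isometric to $G_t$, and has at most one end. By (R3), there are three possibilities.

- If $X_t$ is finite, then $G_t$ is compact and open, hence tame.
- If $X_t$ is quasi-isometric to $\mathbb R^2$, it has polynomial growth. Then $G_t$ is tame by the preceding proof.
- If $X_t$ is quasi-isometric to $\mathbb H^2$, then by (R2) there is a compact normal subgroup $K$ such that $G_t/K$ is a closed cocompact subgroup of $\operatorname{Isom}(\mathbb H^2)$. This subgroup is totally disconnected, hence discrete. So $K$ is open and $G_t/K$ is virtually a closed orientable surface group. By Lemma 2.2, $G_t$ is tame. ∎

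De la Salle and Tessera [ST1] ask which lattices in semisimple Lie groups have only LG-rigid Cayley graphs. Theorem A covers all lattices in $\mathrm{PSL}_2(\mathbb R)$. Here is a further case.

**Corollary 6.1.** *Every Cayley graph $X$ of a non-uniform lattice $\Lambda<\mathrm{PSL}_2(\mathbb C)$ is rigid.*

*Proof.* The group $\Lambda$ is a cocompact lattice in $\operatorname{Aut}(X)$. By [BFS, Theorem B], every lattice embedding of $\Lambda$ is virtually isomorphic either to its embedding in $\mathrm{PSL}_2(\mathbb C)$ or to the identity map of a discrete group. Here virtual isomorphism allows passing to open subgroups of finite index and dividing by compact normal subgroups.

As $\operatorname{Aut}(X)$ is totally disconnected, the second alternative holds. So some open subgroup $G\le\operatorname{Aut}(X)$ of finite index has a compact open normal subgroup $K$. The map $\Lambda\cap G\to G/K$ has finite kernel and image of finite index.

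Cusped finite-volume hyperbolic 3-manifolds virtually fibre over the circle [Ago, Wis]. Hence $\Lambda\cap G$ has a free-by-cyclic subgroup of finite index. This subgroup is torsion-free, so it embeds in $G/K$ with finite index. Thus $G$ is tame by Lemma 2.2, and Theorem C applies. ∎

## 7. Proof of Theorem D

We encode linear equations in a graph, in the manner of Cai, Fürer and Immerman [CFI].

Left and right coherence are equivalent for group algebras. So there are $\lambda_1,\dots,\lambda_m\in\mathbb F_p\Gamma$ such that the map of left modules
$$\partial:(\mathbb F_p\Gamma)^m\to\mathbb F_p\Gamma,\qquad e_i\mapsto\lambda_i,$$
has a kernel $Z$ that is not finitely generated. Choose a ball $F=B_\Gamma(1,\ell)$, with $\ell\ge1$, containing the supports of the $\lambda_i$.

Extend functions on subsets of $\Gamma$ linearly. For a linear functional $c$ on $(\mathbb F_p\Gamma)^m$, put
$$C^c_\gamma=\{u\in\mathbb F_p^{\gamma F}:u(\gamma\lambda_i)=c(\gamma e_i)\text{ for all }i\}.$$

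Given $n$, the elements of $Z$ supported in $B_\Gamma(1,n)$ generate a proper submodule $Z_n$ of $Z$. Choose $c$ vanishing on $Z_n$ but not on $Z$. As in Case 3 of Section 3, the system $C^c$ is $n$-solvable but not solvable.

Define a graph $X_c$ with the following vertices over each $\gamma\in\Gamma$:

- a vertex $\gamma$, of colour 1;
- for each $a\in\mathbb F_p$, a vertex $v_{\gamma,a}$ of colour 2, joined to $\gamma$;
- for each $u\in C^c_\gamma$, a vertex $w_{\gamma,u}$ of colour 3, joined to $\gamma$;
- for each $u\in C_\gamma^c$ and $\delta\in F$, a vertex $w_{\gamma,u,\delta}$, joined to $w_{\gamma,u}$ and to $v_{\gamma\delta,\,u(\gamma\delta)}$.

The colour of $w_{\gamma,u,\delta}$ is the number assigned to $\delta$ by a fixed bijection $F\to\{4,\dots,|F|+3\}$. Finally, attach $j$ leaves to each vertex of colour $j$. Coverings preserve degrees, so coverings between these graphs preserve colours.

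Define $X=X_0$ in the same way, using the zero functional. Both graphs are connected, since $F$ generates $\Gamma$. The group $\Gamma$ acts on $X$ by translation with finitely many orbits.

Suppose that $x$ solves $C^c$ on a ball of radius $n$. Then the substitutions $a\mapsto a+x(\gamma)$ and $u\mapsto u+x|_{\gamma F}$ give an isomorphism between the subgraphs of $X$ and $X_c$ induced over that ball. Adjacent vertices lie over elements at distance at most $\ell$. So $X_c$ is $R$-locally $X$ if $n\ge R\ell$.

Suppose that $f:X\to X_c$ is a covering. Let $\tau:\Gamma\to\Gamma$ be its restriction to the vertices of colour 1. Then $f(w_{\gamma,0})=w_{\tau(\gamma),u_\gamma}$ for some $u_\gamma\in C^c_{\tau(\gamma)}$. Following the path $w_{\gamma,0},\,w_{\gamma,0,\delta},\,v_{\gamma\delta,0},\,\gamma\delta$ gives
$$f(v_{\gamma\delta,0})=v_{\tau(\gamma)\delta,\ u_\gamma(\tau(\gamma)\delta)},\qquad \tau(\gamma\delta)=\tau(\gamma)\delta\qquad(\delta\in F).$$
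The second identity shows that $\tau$ is a left translation. Define $x\in\mathbb F_p^\Gamma$ by $f(v_{\gamma,0})=v_{\tau(\gamma),x(\tau(\gamma))}$. The first identity gives $x|_{\tau(\gamma)F}=u_\gamma$ for all $\gamma$. So $x$ solves $C^c$, a contradiction. As $n$ was arbitrary, $X$ is not LG-rigid.

The same argument with $c=0$ shows that every automorphism of $X$ induces a left translation of $\Gamma$. This gives a surjection $\operatorname{Aut}(X)\to\Gamma$. Its kernel is the stabiliser of the vertex $1$, which is compact and open. ∎
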